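\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assum}{Assumption}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Differential ultrasonic imaging of anisotropic composites\\ without transmission eigenvalue conditions}
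\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solid with unknown pores, fractures of finite stiffness, and piecewise homogeneous anisotropic viscoelastic inclusions is inspected twice, at one frequency, on an arbitrarily small part of its boundary. Pourahmadian and Haddar showed that certain incident fields are invariant on stationary scatterers and vary on evolving ones, provided that the contrasts have a sign and the frequency avoids two families of transmission eigenvalues. We construct an explicit differential indicator that vanishes on a cluster of scatterers if and only if the cluster is unchanged. It requires none of those conditions and applies to arbitrary evolutions. We prove that the data determine the exact support of the evolution, also inside unknown inclusions. We also show that the original dichotomy holds at almost every sampling point when the condition relating the two states is dropped, and that it can then fail at individual points. One assumption on the interfaces remains. It is automatic for piecewise $C^1$ interfaces if the materials are elastic, and for all viscoelastic materials if these interfaces have no flat parts.
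\end{abstract}

\section{Introduction}

Composite components are inspected repeatedly during service, and the question at each inspection is what has changed since the last one. The microstructure is usually unknown and may scatter much more strongly than the new damage. A useful imaging functional must ignore every stationary scatterer and respond to every evolving one.

Sampling methods address this by comparing solutions of interior transmission problems (ITPs). The idea is due to Audibert, Girard and Haddar~\cite{AGH}. It was carried over to elastic fractures in~\cite{PH20} and combined with artificial backgrounds in~\cite{ACHN}. The closest result to ours is Theorem~5.2 of Pourahmadian and Haddar~\cite{PH}, on growing inclusions, pores and fractures. It states that the incident field attached to a sampling point is the same at two sensing steps if the point lies in a stationary scatterer, and different if it lies in an evolving one. The hypotheses include sign conditions on the contrasts, wellposedness of the ITP at both steps, and the absence of transmission eigenvalues \emph{between the two unknown states} \cite[Assumption~5.1]{PH}. The proof treats twelve model evolutions. The resulting indicators return each inclusion that has changed, but not the part of it that has changed.

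The last hypothesis rules out by assumption that two different inclusions scatter alike. To remove it one must solve a uniqueness problem. For piecewise homogeneous anisotropic elastic media without cracks or pores, uniqueness was proved in statics by C\^arstea, Honda and Nakamura~\cite{CHN}, and from time-domain data in~\cite{HNZ,CNO}. For general tensors these works require curved interfaces, and a partition that is known or subanalytic. Flat boundaries are treated in~\cite{HNZ} under material symmetries, and boundary determination for generic tensors from time-domain data is proved in~\cite{ISSW}. At a fixed frequency, isotropic inclusions are treated by monotonicity in~\cite{EP} and by singular solutions in~\cite{FMRS}.

The present study proves three results. None of them assumes a sign of the contrast or a particular type of evolution.
\begin{itemize}
\item[(a)] The data determine the exact support of the evolution. An inequality involving the earlier total fields tests whether a given set contains it (Theorem~\ref{thm:support}).
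\item[(b)] An explicit indicator, computed from the data and the binder alone, vanishes on a cluster of scatterers exactly when that cluster is stationary (Theorem~\ref{thm:main}). Like (a), this holds at every frequency at which the forward problems are wellposed.
\item[(c)] The dichotomy of \cite[Theorem~5.2]{PH} holds for almost every sampling point and polarization as soon as the later ITP is solvable (Theorem~\ref{thm:fields}). Here ``almost every'' cannot be replaced by ``every'' (Proposition~\ref{prop:example}).
\end{itemize}
We do need an assumption on the interfaces, Assumption~\ref{as:int}, which is not made in~\cite{PH}. It excludes only two situations: Lipschitz patches that are nowhere flat and yet have finitely many normals, and flat faces of materials from a closed null set of anisotropic viscoelastic tensors. That set contains no elastic tensor. We have not been able to remove these two exceptions.

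Several tools come from earlier work. Probing an interface with singular solutions goes back to Isakov~\cite{Is}. The layer-by-layer scheme and Lemma~\ref{lem:curved} follow~\cite{CHN}. The impedance tensor and its Riccati equation are classical~\cite{Ta,FM}. The test in (a) is in the spirit of the no-response test~\cite{LP}. The indicator in (b) combines the reciprocity gap~\cite{AB} with the splitting of scattered fields~\cite{GHS}.

Section~\ref{sec:pre} describes the composites and the experiments. Section~\ref{sec:op} introduces the operators, and Section~\ref{sec:prop} establishes their properties. The main theorems are in Section~\ref{sec:img}, and Section~\ref{sec:ex} contains the example.

\section{Preliminaries}\label{sec:pre}

Let $\cB\subset\R^3$ be a bounded Lipschitz domain with connected boundary, $\Sigma\subset\partial\cB$ a nonempty open set, and $\omega>0$. Dot products and dual pairings are bilinear. A \emph{material} is a constant pair $(C,\rho)$. The \emph{baseline} $\cM_b$ is $\cB$ filled with one known material, the binder.

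A \emph{composite} $\cM$ has a compact interface set $\cS\subset\cB$. A closed subset $\cS^*\subset\cS$ of zero two-dimensional Hausdorff measure contains the edges, junctions and crack fronts. Each of the finitely many components of $\cB\setminus\cS$ is a pore or is filled with one material, and the component adjacent to $\partial\cB$ is binder. Near each point of $\cS\setminus\cS^*$, the set $\cS$ is a Lipschitz graph of just one of three types:
\begin{itemize}
\item a bonded interface between two different materials;
\item a crack, with material on both sides and stiffness matrix $K$;
\item a traction-free pore wall, with material on one side, on which we put $K=0$.
\end{itemize}
Let $P$ and $\Gamma$ be the closures of the pores and of the cracks, and put $\Omega=\cB\setminus(P\cup\Gamma)$. A point is \emph{transmitting} if it lies in a filled component, on a bonded interface, or on a part of a crack near which $K$ is invertible almost everywhere. The transmitting points form an open set $\widehat\Omega$.

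\begin{assum}\label{as:mat}
Each material has $\rho>0$ and $C_{iklm}=C_{kilm}=C_{lmik}$. On symmetric matrices, $\Re C$ is positive definite and $\Im C$ is negative semidefinite. The matrix $K\in L^\infty(\Gamma)^{3\times3}$ is symmetric, and $\Im K\leqslant0$.
\end{assum}

\begin{assum}\label{as:geo}
The set $\widehat\Omega$ is connected. Korn's inequality holds in $V=H^1(\Omega)^3$, and the embedding $V\to L^2(\Omega)^3$ and the jump $\jump{\cdot}:V\to L^2(\Gamma)^3$ are compact.
\end{assum}

The properties of $V$ are local, and they hold if $\Omega$ can be cut into finitely many Lipschitz domains. Connectedness is our version of \cite[Assumption~2.1]{PH}. It allows an inclusion to be completely surrounded by a crack of invertible stiffness.

Two composites \emph{coincide} in an open set if they have the same pores and cracks there, and the same $C,\rho,K$ almost everywhere. The \emph{scatterers} of $\cM$ are the smallest closed set outside which it coincides with $\cM_b$. We write $\cM_0$ and $\cM_1$ for the composites at two sensing steps. The \emph{evolution support} $\cE$ is the smallest closed set outside which $\cM_0$ and $\cM_1$ coincide.

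\paragraph*{Experiments.}
On $V$ define the symmetric form
\[
a(u,w)=\int_\Omega\big(\nabla w:C:\nabla u-\rho\omega^2u\cdot w\big)+\int_\Gamma\jump{w}\cdot K\jump{u}.
\]
Put $\langle g,w\rangle=\int_\Sigma g\cdot w$. A load $g\in L^2(\Sigma)^3$ produces the field $u_g\in V$ with $a(u_g,w)=\langle g,w\rangle$ for all $w\in V$. An index $j\in\{b,0,1\}$ indicates the composite.

\paragraph*{Unique continuation.}
Let $G\subset\widehat\Omega$ be open and connected. A solution in $G$ that vanishes in a ball vanishes in $G$. Indeed, solutions are analytic in each homogeneous part. If $u=0$ on one side of a transmitting interface, its displacement and traction vanish on the other side too; on a crack this follows from $K\jump u=0$. Its extension by zero then solves a constant coefficient elliptic system, and so vanishes. The same conclusion holds if $G$ contains a collar of $\partial\cB$ and $u$ has zero Cauchy data on $\Sigma$.

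\paragraph*{Wellposedness.}
The form $a$ is coercive up to a compact term, so it is invertible if it is injective. We then call the composite \emph{nonresonant}. The baseline is always assumed to be nonresonant. The modified form $a(u,w)-\ii\langle u,w\rangle$ is invertible at every frequency: taking $w=\bar u$ and imaginary parts shows that a null solution has zero Cauchy data on $\Sigma$.

\section{Scattering operators}\label{sec:op}

The data are the operators $\Lambda_jg=(u^j_g-u^b_g)|_\Sigma$ on $L^2(\Sigma)^3$, for $j=0,1$.

Let $O$ be an open set, possibly empty, with $\overline O\subset\cB$. A \emph{Green operator outside $O$} is a bounded operator $\cG:V^*\to V$ such that $F'(\cG F)=F(\cG F')$ for all $F,F'$, and $a(\cG F,w)=F(w)$ for all $w\in V$ that vanish near $\overline O$. The inverse of $a$, when it exists, is an example. By symmetry,
\begin{equation}\label{eq:left}
\cG\big(a(\phi,\cdot)\big)=\phi\qquad\text{if $\phi\in V$ vanishes near $\overline O$.}
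\end{equation}

We next recall the impedance of a homogeneous half-space $\{n\cdot x>0\}$, where $|n|=1$. Put
\[
R(\xi)_{il}=C_{iklm}n_k\xi_m,\qquad Q(\xi)_{il}=C_{iklm}\xi_k\xi_m,\qquad T=R(n)=Q(n).
\]
Let $\eta\perp n$ be real and $s\geqslant0$, with $(\eta,s)\neq0$. By Korn's inequality and the Lax--Milgram theorem, the equation $\dv(C:\nabla u)=\rho su$ has a unique solution $u=e^{\ii\eta\cdot x}U(n\cdot x)$ with $U\in H^1(0,\infty)^3$ and prescribed $U(0)$. Its traction defines $Z=Z(\eta,s)$ by
\[
TU'+\ii R(\eta)U=-ZU .
\]
The variational construction also gives the following facts. We have $\Re(\bar e\cdot Ze)>0$ for $e\ne0$. The matrix $Z$ is holomorphic in $C$ and analytic in $(\eta,s)$, and it extends analytically to small negative $s$ when $\eta\neq0$. Moreover,
\[
Z(\lambda\eta,\lambda^2s)=\lambda Z(\eta,s)\quad(\lambda>0),\qquad Z(-\eta,s)=Z(\eta,s)^T .
\]
By the symmetry $x\mapsto-x$, the opposite half-space has impedance $Z^T$. Substituting $U'=-T^{-1}(Z+\ii R)U$ in the equation gives
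\begin{equation}\label{eq:ric}
(Z-\ii R^T)\,T^{-1}(Z+\ii R)=Q+\rho sI,\qquad R=R(\eta),\quad Q=Q(\eta).
\end{equation}

The vector $\kappa(\eta,s)=\ii(Z-Z^T)n$ is orthogonal to $n$. We call $C$ \emph{nondegenerate for $n$} if $\eta\cdot\kappa$ does not vanish identically and the values of $\kappa$ do not all lie in one complex line. This property does not depend on $\rho$ or on the sign of $n$.

\begin{assum}\label{as:int}
Every nonempty open piece of a bonded interface or a transmitting crack either has infinitely many normals at its points of differentiability, or contains a flat piece for whose normal both adjacent tensors are nondegenerate.
\end{assum}

A $C^1$ surface with finitely many normals is locally flat. So for piecewise $C^1$ interfaces this assumption concerns only flat faces, where Lemma~\ref{lem:nd} applies. From now on all composites satisfy Assumptions~\ref{as:mat}, \ref{as:geo} and~\ref{as:int}.

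\section{Properties of operators}\label{sec:prop}

The minor symmetries of $C$ give $R(\xi)\zeta=R(\zeta)\xi$, and in particular $R(\eta)n=T\eta$. They also give $Q(\eta)n=R(\eta)^T\eta$. Apply \eqref{eq:ric} to $n$, and then take the dot product with $n$. This yields
\begin{align}
(Z-\ii R^T)T^{-1}Zn+\ii Z\eta&=\rho s\,n,\label{eq:rot1}\\
n\cdot ZT^{-1}Zn-\rho s&=\eta\cdot\kappa.\label{eq:rot2}
\end{align}

\begin{lemma}\label{lem:nd}
Real tensors, their complex multiples, and isotropic viscoelastic tensors are nondegenerate for every $n$. For fixed $n$, the degenerate tensors form a closed null set in $\{\Re C>0\}$.
\end{lemma}

\begin{proof}
Take $s=0$. If $C$ is real, then $Z$ is Hermitian and $\kappa$ is real. By \eqref{eq:rot2}, $\eta\cdot\kappa=\overline{Zn}\cdot T^{-1}Zn>0$ for all $\eta\ne0$. If the values of $\kappa$ lay in a line, a vector $\eta$ orthogonal to that line would contradict this. Multiplying $C$ by a scalar multiplies $Z$ by the same scalar. In the isotropic case the classical formula for $Z$ gives $\kappa=4\mu^2(\lambda+3\mu)^{-1}\eta$, with $\lambda,\mu$ the Lam\'e parameters.

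Nondegeneracy is an open condition. Every degenerate tensor is a zero of the holomorphic function $C\mapsto(\eta\cdot\kappa(\eta,0))\;n\cdot(\kappa(\eta,0)\times\kappa(\eta',0))$. For independent $\eta,\eta'$ this function is nonzero at isotropic tensors.
\end{proof}

The function $\xi\mapsto Q(\xi)$ determines $C$. Indeed, the difference of two tensors with the same $Q$ is symmetric in its first two indices and antisymmetric in its second and fourth, so it vanishes.

\begin{lemma}\label{lem:curved}
If $Z_0(\cdot,0)=Z_1(\cdot,0)$ for infinitely many normals $n$, then $C_0=C_1$.
\end{lemma}

\begin{proof}
Compute the response of the whole space to a load on the plane $n^\perp$ in two ways. This gives
\[
(Z+Z^T)^{-1}(\eta,0)=\frac1{2\pi}\int_\R Q(\eta+tn)^{-1}\,dt .
\]
For $|\eta|=1$ the integral is half the integral of $Q^{-1}$ over the great circle through $\eta$ and $n$. So the Funk transform of the even analytic function $Q_0^{-1}-Q_1^{-1}$ vanishes on infinitely many great circles $n^\perp$. Fix a sequence of them. Almost every great circle meets these in infinitely many points, so the transform, being analytic, vanishes identically. The Funk transform is injective on even continuous functions~\cite{He}. Hence $Q_0=Q_1$.
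\end{proof}

\begin{lemma}\label{lem:flat}
If $Z_0(\eta,s)=Z_1(\eta,s)$ for one normal $n$ and all $(\eta,s)$, and one of the two tensors is nondegenerate for $n$, then $(C_0,\rho_0)=(C_1,\rho_1)$.
\end{lemma}

\begin{proof}
Write $Z$ for the common impedance. The matrix $A=Z(0,1)$ is symmetric and invertible, and $n\cdot An\neq0$. By \eqref{eq:ric}, $T_j^{-1}=\rho_jA^{-2}$. So \eqref{eq:rot2} reads
\[
\rho_j\,(n\cdot ZA^{-2}Zn-s)=\eta\cdot\kappa .
\]
The right side does not vanish identically. Hence $\rho_0=\rho_1$ and $T_0=T_1=:T$.

Put $D=R_1-R_0$. Subtracting the two equations \eqref{eq:ric} shows that $ZT^{-1}D-D^TT^{-1}Z$ is independent of $s$. Since $Z/\sqrt s\to A$ as $s\to\infty$, the matrix $S(\eta)=A^{-1}D(\eta)$ is symmetric. We also have $D(n)=0$ and $D(\xi)\zeta=D(\zeta)\xi$. Thus $\zeta'\cdot S(\xi)\zeta$ is a fully symmetric trilinear form on the two-dimensional space $\CC^3/\CC n$.

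Subtracting the two equations \eqref{eq:rot1} gives $S(\eta)A^{-1}Zn=0$. Replacing $\eta$ by $-\eta$ gives the same with $Z^T$. Therefore
\[
S(\eta)A^{-1}\kappa(\eta,s)=0 .
\]
If $\zeta\cdot n=0$ and $\zeta\ne0$, then $A^{-1}\zeta\notin\CC n$, because $n\cdot An\neq0$. Apply this to $\zeta=\kappa$. It follows that $S(\eta)$ is a singular form on $\CC^3/\CC n$ for an open set of $\eta$, and hence for all $\eta$. A binary cubic with vanishing Hessian is a cube, so $S(\eta)=(\ell\cdot\eta)\,\ell\ell^T$ with $\ell\cdot n=0$.

If $\ell\neq0$, then by continuity every $\kappa(\eta,s)$ is orthogonal to the two independent vectors $n$ and $A^{-1}\ell$. This contradicts nondegeneracy. So $D=0$, and \eqref{eq:ric} gives $Q_0(\eta)=Q_1(\eta)$. Finally, $Q(\eta+tn)=Q(\eta)+t(R+R^T)+t^2T$, so $Q_0=Q_1$ on $\R^3$.
\end{proof}

In the next two lemmas, $N$ is a cylinder divided by a Lipschitz graph $\sigma$ into two parts $N^-$ and $N^+$. Two media have the same material in $N^-$. Their Green operators are assumed to satisfy
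\begin{equation}\label{eq:H}
\cG_0F=\cG_1F\ \text{ in }N^-\qquad\text{for all }F\in(H^1(N^-)^3)^* .
\end{equation}
This property passes to smaller cylinders.

\begin{lemma}\label{lem:bond}
For $j=0,1$, let the material $(C_j,\rho_j)$ fill $N^+$ and be bonded to $N^-$. Let $\cG_j:(H^1(N)^3)^*\to H^1(N)^3$ be bounded and symmetric, with $a_j(\cG_jF,w)=F(w)$ for $w$ compactly supported in $N$. Assume \eqref{eq:H}. Suppose that $\sigma$ has infinitely many normals, or contains a flat piece for whose normal $C_0$ or $C_1$ is nondegenerate. Then $(C_0,\rho_0)=(C_1,\rho_1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the static impedance.} Take a point of differentiability of $\sigma$ as the origin. Let $n$ be the normal there pointing into $N^+$, and put $\R^3_\pm=\{\pm n\cdot y>0\}$. For $\Phi\in C_c^\infty(\R^3_-)^{3\times3}$ and small $\eps$, set
\[
F_\eps(w)=\eps^{-3/2}\int\Phi(x/\eps):\nabla w\,dx,\qquad u^j_\eps=\cG_jF_\eps,\qquad U^j_\eps(y)=\eps^{1/2}u^j_\eps(\eps y).
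\]
The $F_\eps$ are bounded. So $\nabla U^j_\eps$ is bounded in $L^2$ and $U^j_\eps$ in $L^6$. The rescaled tensors converge almost everywhere to the tensor $C_j^\infty$ of two bonded half-spaces. Hence $U^j_\eps$ converges weakly to the unique $U^j\in\dot H^1(\R^3)^3$ with
\[
\int\nabla w:C_j^\infty:\nabla U^j=\int\Phi:\nabla w\qquad\text{for all }w\in\dot H^1(\R^3)^3 .
\]
By \eqref{eq:H}, $U^0=U^1$ in $\R^3_-$. So the two fields have the same trace and traction on $n^\perp$. With a hat denoting the tangential Fourier transform, $(Z_0-Z_1)(\eta,0)\widehat{U^0}(\eta,0)=0$.

As $\Phi$ varies, the traces of $U^0$ are dense in $\dot H^{1/2}$. To see this, suppose that a surface load annihilates them all, and let $W$ be the field it produces. By symmetry $\int\Phi:\nabla W=0$ for all $\Phi$. Thus $W=0$ in $\R^3_-$, hence also in $\R^3_+$, and the load is zero. We conclude that $Z_0(\cdot,0)=Z_1(\cdot,0)$ for the normal $n$.

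\emph{Step 2: infinitely many normals.} Lemma~\ref{lem:curved} gives $C_0=C_1=:C$. In particular $U^0=U^1=:U$ in Step~1. Suppose that $\rho_0\neq\rho_1$. For $f\in L^2(N)^3$, Lemma~\ref{lem:morrey} applied to $\cG_jf$ gives
\[
\Big|\int f\cdot u^j_\eps\Big|=|F_\eps(\cG_jf)|\leqslant c\,\eps\|f\|_{L^2}.
\]
So $\|u^j_\eps\|_{L^2(N)}\leqslant c\eps$, and $U\in L^2$. The difference $d_\eps=u^1_\eps-u^0_\eps$ vanishes in $N^-$. It therefore solves the constant coefficient system
\[
-\dv(C:\nabla d_\eps)=\omega^2(\rho_1u^1_\eps-\rho_0u^0_\eps)\mathbf 1_{N^+}\qquad\text{in }N .
\]
Interior regularity bounds $\nabla^2d_\eps$ in $L^2$ near the origin by $c\eps$. Thus a subsequence of $\eps^{-3/2}d_\eps(\eps y)$ converges weakly in $H^2_{\rm loc}$ to a field $d$ with
\[
\nabla^2d\in L^2(\R^3),\qquad d=0\text{ in }\R^3_-,\qquad -\dv(C:\nabla d)=\omega^2(\rho_1-\rho_0)U\ \text{ in }\R^3_+ .
\]
For almost every $\eta\neq0$, the function $\hat d(\eta,\cdot)$ belongs to $H^2(\R)^3$ and vanishes on the negative axis. Multiply its equation by any decaying static solution $W(t)$ with wave vector $-\eta$, and integrate by parts. We obtain
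\[
0=\int_0^\infty W(t)\cdot\widehat U(\eta,t)\,dt=W(0)\cdot\Pi(\eta)\widehat U(\eta,0),
\]
where $\Pi$ is a continuous matrix function, homogeneous of degree $-1$ and independent of $\Phi$. By the density proved in Step~1, $\Pi=0$.

Translates of decaying solutions are again decaying solutions. Hence $\int_t^\infty W\cdot\widetilde W=0$ for all $t\geqslant0$ and all decaying solutions $W,\widetilde W$ with wave vectors $-\eta,\eta$. Differentiating gives $W(0)\cdot\widetilde W(0)=0$ for arbitrary initial values, which is absurd. So $\rho_0=\rho_1$.

\emph{Step 3: a flat piece.} We may now assume that $\sigma\subset\{x_3=0\}$ and $0\in\sigma$. Let $Z_-$ be the impedance of the common half-space, and put $m_j=(Z_-+Z_j)^{-1}$. Fix $\eta_0\neq0$, $e\in\CC^3$, and $\psi\ne0$ with $\hat\psi\in C_c^\infty(\R^2)$. Put
\[
g_\lambda(x')=e^{\ii\lambda\eta_0\cdot x'}\psi(\lambda^{1/2}x')\,e .
\]
The support of $\hat g_\lambda$ lies within $O(\lambda^{1/2})$ of $\lambda\eta_0$. For large $\lambda$, the two bonded half-spaces therefore have an exact time-harmonic response $v^j$ to the surface load $g_\lambda$. Its trace has Fourier transform $m_j(\eta,-\omega^2)\hat g_\lambda$.

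Outside any neighborhood of the origin, $v^j=O(\lambda^{-\infty})$ in $H^1$. This follows from exponential decay in $\lambda|x_3|$ and from integration by parts in $\eta$, each step of which gains $\lambda^{-1/2}/|x'|$. Let $\chi\in C_c^\infty(N)$ equal $1$ near $0$. The identity \eqref{eq:left} holds here for the same reason as before. Applied to $\chi v^j$, it gives
\[
\cG_j(\chi g_\lambda)=\chi v^j+O(\lambda^{-\infty}).
\]
The load $\chi g_\lambda$ is a functional on $H^1(N^-)^3$. So \eqref{eq:H} and Plancherel's theorem give
\[
\|(m_0-m_1)(\cdot,-\omega^2)\hat g_\lambda\|_{L^2}=O(\lambda^{-\infty}).
\]
Expand $m_0-m_1=\sum_ks^km^{(k)}(\eta)$, where $m^{(k)}$ is homogeneous of degree $-1-2k$. Suppose that $m^{(k)}$ is the first nonzero term, and choose $\eta_0,e$ with $m^{(k)}(\eta_0)e\neq0$. The norm above is then of exact order $\lambda^{-3/2-2k}$, a contradiction. So $Z_0=Z_1$ for small $s/|\eta|^2$, and for all $(\eta,s)$ by analyticity. Lemma~\ref{lem:flat} completes the proof.
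\end{proof}

\begin{lemma}\label{lem:int}
Let $\cG_0,\cG_1$ be Green operators of two composites outside $O$, and let $\overline N\subset\cB\setminus\overline O$. Suppose that each composite is homogeneous or void in $N^+$, and that $\sigma$ is of one type in each. A surface inside a homogeneous part counts as bonded. Assume \eqref{eq:H}. Then:
\begin{itemize}
\item[(i)] $\sigma$ is bonded in both composites or in neither;
\item[(ii)] if it is bonded in neither, then $K_0=K_1$ almost everywhere on $\sigma$;
\item[(iii)] if $\sigma$ is a transmitting part of $\cS_0$ or of $\cS_1$, the composites coincide in $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a^\pm$ denote the volume forms over $N^\pm$. Let $\phi_k\in H^1(N^-)^3$ be supported in a fixed compact subset of $N$, with traces tending weakly to zero in $L^2(\sigma)^3$. Put $F_k=a^-(\phi_k,\cdot)$. If $\sigma$ is not bonded in $\cM_j$, extend $\phi_k$ by zero to an element of $V_j$. By \eqref{eq:left} and the compactness of the jump,
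\begin{equation}\label{eq:dec}
\cG_jF_k=\phi_k-\cG_j\Big(\int_\sigma\jump{\cdot}\cdot K_j\jump{\phi_k}\Big)=\phi_k+o(1)\qquad\text{in }V_j .
\end{equation}

(i) Suppose that $\sigma$ is bonded in $\cM_1$ only. Choose $\phi_k$ weakly null in $H^1(N^-)^3$, with traces of norm one in $H^{1/2}(\sigma)^3$. Then $u_k=\cG_1F_k$ is weakly null. By \eqref{eq:H} and \eqref{eq:dec}, it equals $\phi_k+o(1)$ in $N^-$. Let $\chi\in C_c^\infty(N)$ be real and equal to $1$ on the supports of the $\phi_k$. Then
\[
a_1^+(u_k,\chi^2\bar u_k)=a^-(\phi_k-u_k,\chi^2\bar u_k)\to0 .
\]
Korn's inequality and Rellich's theorem give $\chi u_k\to0$ in $H^1(N^+)^3$. Since $u_k$ has no jump, the traces of $\phi_k$ tend to zero in $H^{1/2}$. This is a contradiction.

(ii) Suppose that a source $F$ in $N$ produces the same field in $N^-$ for both composites. Testing both equations with functions that vanish in $N^+$ gives
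\begin{equation}\label{eq:trac}
K_0\jump{\cG_0F}=K_1\jump{\cG_1F}\qquad\text{on }\sigma .
\end{equation}
Take $\phi_k=\chi e^{\ii kx_1}e$, where $\chi\in C_c^\infty(N)$, $e\in\CC^3$, and $x_1$ is a base coordinate of the graph. By \eqref{eq:dec} and \eqref{eq:trac}, $\|\chi(K_0-K_1)e\|_{L^2(\sigma)}=0$.

(iii) In the bonded case, use (i), Assumption~\ref{as:int} and Lemma~\ref{lem:bond}. Otherwise, by (ii), $\sigma$ is a crack with the same invertible stiffness in both composites. We reduce this to the bonded case by welding a small piece $\sigma'\subset\sigma$ around a point $p$.

Let $\cJ$ be the closure, in the dual of $H^1(N\setminus\sigma)^3$, of the functionals $w\mapsto\int_{\sigma'}q\cdot\jump w$ with $q\in L^2(\sigma')^3$. For $F\in(H^1(N^-)^3)^*$, the fields $\cG_0F$ and $\cG_1F$ have the same jump by \eqref{eq:trac}. By symmetry, \eqref{eq:H} then extends to $F\in\cJ$. Applying \eqref{eq:trac} again shows that the jumps agree for these $F$ too.

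We claim that, if $\sigma'$ is small,
\begin{equation}\label{eq:coer}
\Re F(\overline{\cG_jF})\geqslant c\|F\|^2\qquad\text{for }F\in\cJ .
\end{equation}
Let $\|F\|=1$ and $u=\cG_jF$. Fix a real $\chi\in C_c^\infty(N)$ equal to $1$ near $p$. Then $F(\bar u)=a_j(u,\chi^2\bar u)$, and the equation for $u$ gives $1\leqslant c'\|\chi u\|_{V_j}$. Functions vanishing near $p$ are dense in $V_j$, so $F$ tends weakly to zero as $\sigma'$ shrinks to $p$. Hence $u$ and $\jump u$ tend to zero in $L^2$, uniformly in $F$. Korn's inequality now gives \eqref{eq:coer}.

By the Lax--Milgram theorem, for each $F\in V_j^*$ there is a unique $F'\in\cJ$ such that $\widetilde\cG_jF:=\cG_j(F+F')$ has no jump on $\sigma'$. The operator $\widetilde\cG_j$ is bounded and symmetric. In particular, $\widetilde\cG_jF$ depends only on the restriction of $F$ to fields with no jump on $\sigma'$. In a smaller cylinder around $p$, it is a Green operator for the bonded medium. For $F\in(H^1(N^-)^3)^*$ the correction $F'$ is the same for both $j$, so \eqref{eq:H} persists. Lemma~\ref{lem:bond} applies.
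\end{proof}

\begin{prop}\label{prop:rig}
Let $\widehat\Omega_0\setminus\overline O$ be connected. Let $\cG_0,\cG_1$ be Green operators of $\cM_0,\cM_1$ outside $O$, with $\cG_0g=\cG_1g$ on $\Sigma$ for all $g\in L^2(\Sigma)^3$. Then the composites coincide in $\cB\setminus(\overline O\cup P_0)$. If $O=\emptyset$, they coincide in $\cB$. The same holds for the modified forms of Section~\ref{sec:pre}.
\end{prop}

\begin{proof}
Removing a closed set of zero surface measure does not disconnect a domain. So $Y=\widehat\Omega_0\setminus(\overline O\cup\cS_1^*)$ is connected. Consider the points of $Y$ near which the composites coincide, and let $G$ be the component of this open set adjacent to $\partial\cB$. In $G$ the sets $\cS_0$ and $\cS_1$ agree.

Unique continuation gives $\cG_0g=\cG_1g$ in $G$. Let $f\in L^2$ have compact support in $G$. By symmetry, $\cG_0f=\cG_1f$ on $\Sigma$, and unique continuation extends this to $G$. Such sources are dense in $(H^1(N^-)^3)^*$ whenever $N^-\subset G$. So \eqref{eq:H} holds in every cylinder with $N^-\subset G$.

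Suppose that $G\neq Y$. Then $Y\cap\partial G$ is nonempty, and the composites do not coincide near any of its points. This set lies in $\cS_0\cup\cS_1$, since two homogeneous media that agree on an open subset of a ball agree in the ball.

First suppose that some $p\in Y\cap\partial G$ lies in only one of $\cS_0,\cS_1$. Take a small cylinder around $p$ divided by that interface. One side meets $G$, and hence lies in $G$. By Lemma~\ref{lem:int}(i) the interface is bonded. By Lemma~\ref{lem:int}(iii) the composites coincide near $p$, a contradiction.

Otherwise $Y\cap\partial G\subset\cS_0\cap\cS_1$. Take a point $p$ of this set and a cylinder $N\subset Y$ around it, divided by $\cS_0$. One side meets $G$ and does not meet $\partial G$, so it lies in $G$. Each point of $\cS_0\cap N$ is then in $G$ or in $\partial G$, and in either case it belongs to $\cS_1$. Both sets are graphs near $p$, so they agree near $p$ by invariance of domain. Lemma~\ref{lem:int}(iii) again gives a contradiction. Thus $G=Y$.

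Apart from $\cS_0^*\cup\cS_1^*$, the remaining points of $\cB\setminus(\overline O\cup P_0)$ lie on nontransmitting cracks of $\cM_0$. Near such a point both sides of the crack are in $G$, so $\cS_1$ is locally empty or equal to the crack. By Lemma~\ref{lem:int}(i) and (ii), $\cM_1$ has the same crack with the same stiffness. This proves the first statement.

If $O=\emptyset$, we can exchange the two composites. They then coincide outside $P_0\cap P_1$, so $P_0=P_1$. The boundary term of the modified forms affects none of these arguments.
\end{proof}

\section{Design of imaging functionals}\label{sec:img}

In Theorems~\ref{thm:support} and~\ref{thm:main}, the composites $\cM_0,\cM_1$ are nonresonant and $\cG_j$ is the inverse of $a_j$. Nothing else is required of $\omega$. Write $\|u\|_O=\|u\|_{H^1(\Omega_0\cap O)}$.

\begin{theorem}\label{thm:support}
\emph{(i)} $\Lambda_0=\Lambda_1$ if and only if $\cM_0$ and $\cM_1$ coincide. Consequently the pair $(\Lambda_0,\Lambda_1)$ determines both composites, and so determines $\cE$ exactly.

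\emph{(ii)} Let $O$ be open, with $\overline O\subset\cB$ and $\widehat\Omega_0\setminus\overline O$ connected. Consider the condition that, for some constant $c$,
\begin{equation}\label{eq:test}
|\langle(\Lambda_1-\Lambda_0)g,h\rangle|\leqslant c\,\|u^0_g\|_O\|u^0_h\|_O\qquad\text{for all }g,h\in L^2(\Sigma)^3 .
\end{equation}
If $\cE\subset O$, then \eqref{eq:test} holds. If \eqref{eq:test} holds, then $\cE\subset\overline O\cup P_0$.
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{prop:rig} with $O=\emptyset$.

Suppose that $\cE\subset O$. Take a smooth $\chi$ that vanishes near $\cE$ and equals $1$ outside a compact subset of $O$. Then
\[
u^1_g=\chi u^0_g+\cG_1F_g,\qquad F_g(w)=a_0(u^0_g,\chi w)-a_0(\chi u^0_g,w).
\]
The functional $F_g$ involves only values on $\supp\nabla\chi$, and its norm is at most $c\|u_g^0\|_O$. By symmetry,
\[
\langle(\Lambda_1-\Lambda_0)g,h\rangle=F_g(u^1_h)=F_g(\chi u_h^0)+F_g(\cG_1F_h).
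\]
This gives \eqref{eq:test}.

Conversely, assume \eqref{eq:test}. Then $\beta(u_g^0,u^0_h)=\langle(\Lambda_1-\Lambda_0)g,h\rangle$ defines a bounded symmetric form on a subspace of $H^1(\Omega_0\cap O)^3$. Extend it to the whole space by continuity and orthogonal projection. The operator
\[
\widehat\cG F=\cG_0F+\cG_0\big(\beta(\cG_0F,\cdot)\big)
\]
is a Green operator of $\cM_0$ outside $O$. It satisfies $\langle h,\widehat\cG g\rangle=\langle h,u^1_g\rangle$. Apply Proposition~\ref{prop:rig} to $\widehat\cG$ and $\cG_1$.
\end{proof}

Part (ii) localizes a change inside an inclusion, using the earlier composite as the reference. The next indicator does not use that composite.

\paragraph*{Differential evolution indicator.}
A \emph{cover} is a set $O$ that contains the scatterers of both composites and is a finite union of smooth domains with disjoint closures in $\cB$, with $\cB\setminus\overline O$ connected. Covers can be recognized from the data. Indeed, apply Theorem~\ref{thm:support}(ii) to the pair $(\cM_b,\cM_j)$. The bound
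\[
|\langle\Lambda_jg,h\rangle|\leqslant c\|u^b_g\|_{H^1(O)}\|u^b_h\|_{H^1(O)}
\]
holds if the scatterers of $\cM_j$ lie in $O$, and only if they lie in $\overline O$. So a slight enlargement of a set that passes this test for both $j$ is a cover.

Given a cover, define $\cR:L^2(O)^3\to L^2(\Sigma)^3$ by $\cR f=(\cG_bf)|_\Sigma$. For $\gamma>0$ put
\[
f^{j,\gamma}_g=(\gamma+\cR^*\cR)^{-1}\cR^*\Lambda_jg,\qquad \hat u^{j,\gamma}_g=u^b_g+\cG_bf^{j,\gamma}_g .
\]
For each component $U$ of $O$, define
\begin{equation}\label{eq:ind}
\fI_U(g,h)=\lim_{\gamma\to0}\int_U\big(f^{0,\gamma}_g\cdot\hat u^{1,\gamma}_h-f^{1,\gamma}_h\cdot\hat u^{0,\gamma}_g\big).
\end{equation}

\begin{theorem}\label{thm:main}
The limit \eqref{eq:ind} exists and is a bounded bilinear form. Moreover,
\[
\fI_U\equiv0\quad\Longleftrightarrow\quad \cE\cap U=\emptyset,
\]
whatever happens in the other components of $O$. If $\cE\cap U\neq\emptyset$, then $\fI_U(g,h)\neq0$ for an open dense set of pairs $(g,h)$.
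\end{theorem}

\begin{proof}
Let $\chi$ be smooth, vanish near the scatterers, and equal $1$ outside a compact subset of $O$. Then $\chi(u^j_g-u^b_g)$ is the baseline field of a smooth source in $O$. So $\Lambda_jg$ is in the range of $\cR$, and $f^{j,\gamma}_g$ converges in $L^2$ to the solution $f_g^j$ of $\cR f=\Lambda_jg$ of least norm. The limit $\hat u^j_g$ has the same Cauchy data on $\Sigma$ as $u^j_g$. Hence $\hat u^j_g=u^j_g$ in $\cB\setminus\overline O$.

Choose a slightly larger smooth domain $\widetilde U\supset\overline U$ whose closure avoids those of the other components, with $\cB\setminus\overline{O\cup\widetilde U}$ connected. Take $\psi\in C_c^\infty(\widetilde U)$ equal to $1$ near $\overline U$. The antisymmetric form
\[
B(u,w)=a_b(u,\psi w)-a_b(\psi u,w)
\]
involves only values on $\supp\nabla\psi$, which lies in the binder. The equations for $\hat u^0_g$ and $\hat u^1_h$ give
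\[
\fI_U(g,h)=B(\hat u^0_g,\hat u^1_h)=B(u^0_g,u^1_h).
\]
In particular $\fI_U$ is bounded and bilinear. If the composites coincide in $U$, this expression equals $a_0(u^0_g,\psi u^1_h)-a_1(\psi u^0_g,u^1_h)$, and both terms vanish.

Conversely, suppose that $\fI_U\equiv0$. Fix $h$ and put $z=\cG_0\big(B(\cdot,u^1_h)\big)$. Then $\langle g,z\rangle=\fI_U(g,h)=0$ for all $g$. By unique continuation, $z$ vanishes in $\cB\setminus\overline{O\cup\widetilde U}$ and near $\partial\widetilde U$.

Let $\cM'$ equal $\cM_0$ in $U$ and $\cM_1$ elsewhere. It satisfies our assumptions: they are local except for connectedness, and every transmitting point is joined to the connected set $\cB\setminus\overline O$. For the form $a'$ of $\cM'$,
\[
a'\big((1-\psi)u^1_h,w\big)=\langle h,w\rangle-B(w,u^1_h),\qquad a'(\mathbf 1_{\widetilde U}z,w)=B(w,u^1_h).
\]
So $u'_h=(1-\psi)u^1_h+\mathbf 1_{\widetilde U}z$ solves the problem for $\cM'$ with load $h$, and equals $u^1_h$ on $\Sigma$.

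A null solution $w$ for $\cM'$ has $\langle h,w\rangle=a'(u'_h,w)=0$ for all $h$, so it vanishes by unique continuation. Thus $\cM'$ is nonresonant and has the same data as $\cM_1$. By Theorem~\ref{thm:support}(i), $\cM_0$ and $\cM_1$ coincide in $U$. Finally, the zero set of a nonzero bounded bilinear form is closed and nowhere dense.
\end{proof}

Once a cover is known, one generic load at each sensing step therefore decides which of its components have evolved.

\paragraph*{Incident fields.}
We return to the fields compared in \cite[Theorem~5.2]{PH}. The ITPs of different components decouple, so it suffices to consider one component. Let $D$ be a Lipschitz domain with $\overline D\subset\cB$ and $\cB\setminus\overline D$ connected; in~\cite{PH} it is a later inclusion or pore. Let $\cM_0,\cM_1$ be any two composites, resonant or not, whose scatterers lie in $\overline D$. Cracks on $\partial D$ are allowed.

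Let $a_j^D$ be the part of $a_j$ carried by $\overline D$. Let $\cC_j\subset H^{1/2}(\partial D)^3\times H^{-1/2}(\partial D)^3$ consist of the pairs $(w|_{\partial D},t)$ with $w\in V_j$ and
\[
a_j^D(w,\varphi)=t(\varphi|_{\partial D})\qquad\text{for all }\varphi\in V_j ,
\]
where traces are taken from outside $D$. We identify $\cC_b$ with the binder solutions in $D$. The later ITP is solvable for all boundary data precisely when $\cC_1+\cC_b$ is the whole space.

A \emph{pattern} is the Cauchy data $\Psi$ on $\partial D$ of the baseline field of a source $F$ compactly supported in $D$. Examples are point forces and dislocations. A later \emph{incident field} for $\Psi$ is an element $u\in\cC_b$ with $u+\Psi\in\cC_1$. It restricts to an earlier incident field exactly when the earlier composite also scatters it into $\Psi$, that is, when $u+\Psi\in\cC_0$. In that case we call $u$ \emph{invariant}.

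\begin{theorem}\label{thm:fields}
Suppose that the later ITP is solvable for all boundary data. If $\cM_0$ and $\cM_1$ coincide, every incident field is invariant. Otherwise there is a nonzero binder solution $\phi$ in $D$ such that $F(\phi)=0$ whenever the pattern of $F$ has an invariant incident field.

In the second case, the incident fields of a point force at $z$ with polarization $d$ vary whenever $d\cdot\phi(z)\neq0$, and hence for almost every $(z,d)\in D\times S^2$.
\end{theorem}

\begin{proof}
The first statement follows from $\cC_0=\cC_1$.

Suppose that $\cC_0\subset\cC_1$. Take a solution of the modified, always wellposed, problem for $\cM_0$. Replacing its part in $D$ gives the solution for $\cM_1$ with the same load and the same values on $\Sigma$. By Proposition~\ref{prop:rig}, the composites coincide.

So if they differ, there is $c\in\cC_0\setminus\cC_1$. Write $c=c_1+\phi$ with $c_1\in\cC_1$ and $\phi\in\cC_b$. Then $\phi\ne0$. The Betti form $\{(f,t),(f',t')\}=t(f')-t'(f)$ vanishes on each of $\cC_0$, $\cC_1$ and $\cC_b$, by the symmetry of $a_j^D$. If $w=u+\Psi\in\cC_0\cap\cC_1$ with $u\in\cC_b$, then
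\[
0=\{w,c\}-\{w,c_1\}=\{w,\phi\}=\{\Psi,\phi\}=-F(\phi).
\]
For a point force, $F(\phi)=d\cdot\phi(z)$. The function $\phi$ is analytic and nonzero in the connected set $D$, so its zeros form a null set.
\end{proof}

\section{An example}\label{sec:ex}

We show that the exceptional set in Theorem~\ref{thm:fields} can be nonempty. Let $\cB$ and $D$ be concentric balls, and let the binder be isotropic and elastic. Let $D$ consist of a concentric core and a shell of fixed radii, each isotropic and elastic. The inclusion is described by six real parameters.

\begin{prop}\label{prop:example}
Suppose that the ITP is wellposed for one choice of the parameters. Arbitrarily near this choice there are two different inclusions, both with wellposed ITPs, for which the incident field of every point force at the center is invariant.
\end{prop}

\begin{proof}
Wellposedness is stable under small changes of the parameters. Consider fields of the form
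\[
x\mapsto\alpha(|x|)\,d+\beta(|x|)\,(d\cdot x)\,x,\qquad d\in\R^3 .
\]
For real $\alpha,\beta$, their Cauchy data on $\partial D$ are described by four real numbers. In the core there are two independent regular solutions of this form, one compressional and one shear wave. They continue uniquely through the shell. So they define a plane in $\R^4$ that depends continuously on the parameters.

The manifold of planes in $\R^4$ has dimension four. By invariance of domain, a continuous map into it from an open subset of $\R^6$ is not injective. Choose two different nearby inclusions with the same plane.

The pattern of a point force at the center is linear in $d$ and equivariant under $O(3)$. By uniqueness, so is the solution of the later ITP. It therefore has the form above, and $u+\Psi$ lies in the complexification of the common plane. Hence $u+\Psi\in\cC_0$.
\end{proof}

Under the contrast conditions of \cite[Assumption~2.3]{PH}, the ITP of a piecewise homogeneous inclusion is wellposed outside an at most countable set of frequencies~\cite{BG}. These conditions are open. So the conclusion of \cite[Theorem~5.2]{PH} at \emph{every} sampling point does not survive the removal of \cite[Assumption~5.1]{PH}.

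\section{Conclusion}

Differential imaging of a piecewise homogeneous composite needs neither sign conditions nor the avoidance of transmission eigenvalues. The indicator \eqref{eq:ind} separates stationary from evolving clusters, and the data determine the evolution support itself. For elastic materials with piecewise $C^1$ interfaces, polyhedral ones included, Assumption~\ref{as:int} imposes nothing. The same is true for arbitrary viscoelastic materials with nowhere flat, piecewise $C^1$ interfaces.

We do not know whether Assumption~\ref{as:int} can be dropped in the remaining cases, or whether any degenerate tensor exists. All results concern exact data, and we have not proved stability estimates.

\appendix

\section{A gradient estimate at an interface}

\begin{lemma}\label{lem:morrey}
Let $C$ be constant on each side of a Lipschitz graph in $N$, and let the graph be differentiable at its point $0$. If $w\in H^1(N)^3$ solves $-\dv(C:\nabla w)=f\in L^2(N)^3$, then for small $r$,
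\[
\|\nabla w\|_{L^2(B_r)}\leqslant c\,r\,\big(\|w\|_{H^1(N)}+\|f\|_{L^2(N)}\big),
\]
with $c$ independent of $w$, $f$ and $r$.
\end{lemma}

\begin{proof}
Put $E(r)=\|\nabla w\|_{L^2(B_r)}$. For a flat interface, homogeneous solutions in $B_1$ are Lipschitz in $B_{1/2}$, with constant controlled by $E(1)$. Indeed, tangential difference quotients bound all tangential derivatives in $H^1_{\rm loc}$, and the equation gives the normal derivatives on each side.

We claim that there are $\theta\in(0,1/4)$ and $r_0>0$ such that $E(\theta r)\leqslant\theta^{5/4}E(r)$ for all homogeneous solutions in $B_r$ with $r\leqslant r_0$. Fix $\theta$, and suppose that there are counterexamples with $r\to0$. Rescale them to $B_1$, with mean zero and $E(1)=1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a solution for the flat interface. Caccioppoli's inequality and the Lipschitz bound give $\limsup E(\theta)\leqslant c_0\theta^{3/2}$, with $c_0$ independent of $\theta$. This is a contradiction if $c_0\theta^{1/4}<1$.

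For general $f$, subtract the solution in $B_r$ with source $f$ and zero boundary values. Its gradient has norm at most $cr\|f\|_{L^2}$. Hence
\[
E(\theta r)\leqslant\theta^{5/4}E(r)+cr\|f\|_{L^2}.
\]
Iterating this inequality proves the lemma.
\end{proof}

\end{document}
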